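\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\S{{\mathcal S}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\F{{\mathcal F}}
\def\R{{\bf R}}
\def\PP{{\mathfrak P}}
\def\m{{\mathfrak m}}
\def\TL{{\rm TL}}
\def\NC{{\rm NC}}
\def\Qsym{{\rm QSym}}
\def\Des{{\rm Des}}
\def\LT{{\rm LTer}}
\def\For{{\rm For}}
\def\inn{{\rm inn}}

\title[A Chevalley theorem for the Temperley--Lieb algebra]{A Chevalley Theorem for the Temperley--Lieb Algebra and Ideals of $r$-Quasi-Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quasi-symmetric polynomials are the invariants of an action, due to Hivert, of the Temperley--Lieb algebra $\TL_n$. The quotient $\R_n$ of $\Q[x_1,\dots,x_n]$ by the ideal they generate has the same dimension as $\TL_n$, but the action does not descend to it. We construct a graded action in which every generator has the same fixed polynomials as in Hivert's, and which preserves the ideal. It is unique up to conjugation, it makes $\R_n$ the regular representation, and we compute its graded character. We then consider Hivert's $r$-quasi-symmetric polynomials, which interpolate between quasi-symmetric and symmetric polynomials. We prove that the dimension of their coinvariant space is $(1+\sqrt r)^{2n}$ up to a polynomial factor, so that no Chevalley theorem holds for fixed $r\ge2$ and large $n$. This rests on an explicit basis, counted by the Narayana polynomials, for a closely related quotient.
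\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quasi-symmetric counterpart of Chevalley's theorem. Let $X$ stand for $x_1,\dots,x_n$. The classical statement \cite{chev} is that the quotient of $\Q[X]$ by the ideal generated by symmetric polynomials without constant term is a graded version of the regular representation of $\S_n$. Moreover, $\Q[X]$ is the tensor product of this quotient with the ring of symmetric polynomials.

Now let $\Qsym_n$ be the ring of quasi-symmetric polynomials, let $\J_n$ be the ideal generated by those without constant term, and put $\R_n=\Q[X]/\J_n$. Aval, F.~Bergeron and N.~Bergeron \cite{ABB} proved that
\begin{equation}
\dim\R_n=C_n=\frac1{n+1}\binom{2n}n .
\end{equation}
Hivert \cite{H1} had shown that $\Qsym_n$ is the space of invariants of a non-multiplicative action of $\S_n$, with generators $\sigma_1,\dots,\sigma_{n-1}$. This action factors through the Temperley--Lieb algebra $\TL_n$, whose dimension is also $C_n$.

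The coincidence was pointed out in \cite{ABB2}, and it suggests that $\R_n$ should be a graded regular representation of $\TL_n$. The difficulty is that Hivert's action does not preserve $\J_n$; see the introductions of \cite{BG,HPS}. N.~Bergeron and Gagnon \cite{BG} identified $\R_n$ with the associated graded of the ring of functions on a basis of $\TL_n$. This carries the regular representation to $\R_n$, but does not relate it to the grading or to Hivert's invariants. Our first result does both. We write $\R_n^{(d)}$ for the component of degree $d$, and $\F_d$ for the $\Qsym_n$-submodule of $\Q[X]$ generated by the polynomials of degree at most $d$.

\begin{theo}\label{main1}
There is a degree-preserving linear action of $\S_n$ on $\Q[X]$ such that
\begin{itemize}
\item[(i)] each simple transposition $s_i$ fixes exactly the same polynomials as $\sigma_i$;
\item[(ii)] the ideal $\J_n$ is stable.
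\end{itemize}
Any two such actions are conjugate under a degree-preserving linear automorphism that preserves $\J_n$. Each of them factors through $\TL_n$ and makes $\R_n$ the regular representation of $\TL_n$, with graded Frobenius characteristic
\begin{equation}\label{frob}
\sum_{T}t^{\max\Des(T)}\,s_{{\rm shape}(T)}.
\end{equation}
Here $T$ runs over the standard tableaux with $n$ cells and at most two rows, and $\max\emptyset=0$. The action can be chosen so that the $\F_d$ are stable and
\begin{equation}\label{decomp}
\F_d/\F_{d-1}\simeq\R_n^{(d)}\otimes\Qsym_{n-d}\qquad(0\le d<n)
\end{equation}
as modules over $\TL_n\otimes\Qsym_n$.
\end{theo}

By (i), the invariants of this action are the quasi-symmetric polynomials. Some change of Hivert's action is unavoidable: for even $n\ge4$, it leaves no graded complement of $\J_n$ stable (Proposition \ref{nogo}).

Hivert's action is the first of a family \cite{H2}, indexed by $r\ge1$, which reaches the usual action at $r=\infty$. The invariants of level $r$ are the {\sl $r$-quasi-symmetric} polynomials. Garsia and Wallach \cite{GW} proved that they form a free module over the symmetric polynomials. Let $\J_n^r$ be the ideal generated by those without constant term, and put $\R_n^r=\Q[X]/\J_n^r$. The dimension of $\R_n^r$ moves from $C_n$ to $n!$ as $r$ grows, and to our knowledge its rate of growth was not known for any fixed $r\ge2$.

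We compare $\J_n^r$ with the smaller ideal $\K_n^r$ generated by the non-constant monomial quasi-symmetric polynomials whose parts are all at least $r$. The answer involves the Narayana polynomials
$$N_n(r)=\sum_{k=1}^n\frac1n\binom nk\binom n{k-1}r^k ,$$
whose values at $r=1$ and $r=2$ are the Catalan and the large Schr\"oder numbers.

\begin{theo}\label{main2}
For all $n,r\ge1$ we have $\dim\Q[X]/\K_n^r=N_n(r)$ and
\begin{equation}\label{bounds}
\binom{n+r-1}{r-1}^{-1}N_n(r)\ \le\ \dim\R_n^r\ \le\ N_n(r).
\end{equation}
In particular, for fixed $r$,
\begin{equation}\label{growth}
\lim_{n\to\infty}\big(\dim\R_n^r\big)^{1/n}=(1+\sqrt r)^2 .
\end{equation}
\end{theo}

The dimension of the algebra through which the action of level $r$ factors has growth rate $(1+r)^2$. Thus $r=1$ is the only finite level at which a Chevalley theorem holds for all $n$.

Section 2 fixes notation. In Section 3 we extract from the forest polynomials of Nadeau, Spink and Tewari \cite{NT,NST} a basis of $\Q[X]$ adapted both to $\J_n$ and to the $\sigma_i$. Sections 4 and 5 contain the proofs of the two theorems, except for the graded character (\ref{frob}). This is computed in Section 6, together with the Hilbert series of $\Q[X]/\K_n^r$.

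\section{Basic definitions}

For $\nu\in\N^n$ we write $X^\nu=x_1^{\nu_1}\cdots x_n^{\nu_n}$ and $|\nu|=\nu_1+\dots+\nu_n$. For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of length $\ell=\ell(\alpha)$, put
$$M_\alpha=\sum_{i_1<\dots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell},\qquad M_\emptyset=1,\qquad p_k=M_{(k)} .$$
The $M_\alpha$ with $\ell(\alpha)\le n$ form a basis of $\Qsym_n$. Setting any $d$ of the variables to zero maps $\Qsym_n$ onto $\Qsym_{n-d}$, which gives the module structure in (\ref{decomp}).

In the action of {\sl level $r$}, the $i$-th generator fixes $X^\nu$ if $\nu_i$ and $\nu_{i+1}$ are both at least $r$, and exchanges these two exponents otherwise. The $\sigma_i$ are the generators of level $1$. Encode $\nu$ by the composition $\alpha$ formed by its entries $\ge r$, together with the word obtained by replacing each such entry by a star. Then $\S_n$ permutes the letters of the word and leaves $\alpha$ unchanged. Since the alphabet has $r+1$ letters, the irreducible modules $S^\lambda$ that occur in $\Q[X]$ are those with at most $r+1$ rows. The image of $\Q\S_n$ therefore has dimension $\sum_{\ell(\lambda)\le r+1}(\dim S^\lambda)^2$. The $n$-th root of this number tends to $(r+1)^2$ \cite{regev}.

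A polynomial $f$ is fixed by the $i$-th generator exactly when the difference between $f$ and $f(\dots,x_{i+1},x_i,\dots)$ is divisible by $(x_ix_{i+1})^r$. Hence the invariants form a ring.

\begin{lemm}[\cite{H2}]\label{gen}
We have $\J_n^r=\K_n^r+\langle p_1,\dots,p_{r-1}\rangle$.
\end{lemm}

\begin{proof}
The invariants are spanned by the orbit sums $M_{\alpha,\lambda}$, where $\alpha$ is as above and the partition $\lambda$ lists the non-zero exponents smaller than $r$. The product $M_\alpha p_{\lambda_1}p_{\lambda_2}\cdots$ is a positive multiple of $M_{\alpha,\lambda}$, plus orbit sums of monomials in fewer variables. By induction, these $M_\alpha$ and $p_1,\dots,p_{r-1}$ generate the ring of invariants.
\end{proof}

The algebra $\TL_n$ has generators $e_1,\dots,e_{n-1}$ and relations
\begin{equation}\label{TL}
e_i^2=2e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|>1).
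\end{equation}
Through $s_i=1-e_i$, it is the quotient of $\Q\S_n$ whose simple modules are the $S^\lambda$ with at most two rows.

We call $\nu\in\N^n$ a {\sl Dyck vector} if $\nu_1+\dots+\nu_m<m$ for all $m$, and we put
$$\Des(\nu)=\{i<n\ :\ \nu_i=0<\nu_{i+1}\}.$$
Let $m_1<\dots<m_k$ be the positions of the non-zero entries of a Dyck vector $\nu$, and let $d_j=\nu_1+\dots+\nu_{m_j}$. We set
\begin{equation}\label{jones}
e_\nu=(e_{m_1-1}e_{m_1-2}\cdots e_{d_1})\cdots(e_{m_k-1}e_{m_k-2}\cdots e_{d_k}).
\end{equation}
For example, $\nu=(0,0,1,2,0,1)$ gives $e_\nu=(e_2e_1)(e_3)(e_5e_4)$ and $\Des(\nu)=\{2,5\}$.

The words (\ref{jones}) are the normal forms of Jones \cite{jones}, and they make up the diagram basis of $\TL_n$. Recall (see \cite{FG}) that $e_i\TL_n$ is spanned by the basis words in which a letter $e_i$ can be brought to the front by commutations, and symmetrically for $\TL_ne_i$. Only the first letter of a bracket can be brought to the front. For the $j$-th bracket this is possible exactly when $j=1$ or $m_{j-1}<m_j-1$. Only the last letter of a bracket can be brought to the end, and the largest such letter is $e_{d_k}$, where $d_k=|\nu|$. We have obtained the following.

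\begin{lemm}\label{ideals}
The right ideal $e_i\TL_n$ has basis $\{e_\nu: i\in\Des(\nu)\}$. For $d\ge1$, the left ideal $I_d=\sum_{i\ge d}\TL_ne_i$ has basis $\{e_\nu:|\nu|\ge d\}$.
\end{lemm}

Finally, let $\NC_n$ be the set of noncrossing partitions of $[n]=\{1,\dots,n\}$, and let $|\pi|$ be the number of blocks of $\pi$. By \cite{krew}, $N_n(r)=\sum_{\pi\in\NC_n}r^{|\pi|}$. A block is {\sl inner} if it lies between two elements of another block, and {\sl outer} otherwise. We write $\inn(\pi)$ for the number of inner blocks.

We shall use the following {\sl growth rule}. Let $\pi\in\NC_{m-1}$ have outer blocks $B_1,\dots,B_h$ from left to right. Its extensions to $\NC_m$ are obtained by making $m$ a singleton, or by adding $m$ to some $B_i$. In the second case $B_{i+1},\dots,B_h$ become inner.

\section{The $P$ basis}

We first recall what we need from \cite{NST}. An {\sl indexed forest} $F$ is an infinite sequence of plane binary trees, almost all of which consist of a single leaf. Its leaves are numbered $1,2,\dots$ from left to right, and $|F|$ is its number of internal nodes. Let $\LT(F)$ be the set of $i$ such that the leaves $i$ and $i+1$ have the same parent. For such an $i$, deleting these two leaves gives a forest $F/i$. The {\sl code} of $F$ is $(c_1,c_2,\dots)$, where $c_i$ counts the internal nodes whose leftmost leaf is $i$. It determines $F$, and
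$$\LT(F)=\{i\ :\ c_i>0=c_{i+1}\}.$$

Let $\For_n$ be the set of forests whose non-trivial trees have all their leaves in $[n]$. It has $C_n$ elements. In such a forest at most $n-k$ internal nodes have leftmost leaf $\ge k$, so $(c_n,\dots,c_1)$ is a Dyck vector. As there are $C_n$ Dyck vectors, each is obtained exactly once.

The {\sl trimming operators} are
$$T_if=\frac{f(x_1,\dots,x_{i-1},x_i,0,x_{i+1},\dots)-f(x_1,\dots,x_{i-1},0,x_i,x_{i+1},\dots)}{x_i}.$$
Let $f\in\Q[X]$ and $i<n$. Then $T_if=0$ if and only if $\sigma_if=f$. Moreover $T_i$ is a $\Qsym_n$-linear map from $\Q[X]$ to $\Q[x_1,\dots,x_{n-1}]$.

\begin{prop}[\cite{NST}]\label{forest}
There are linearly independent polynomials $\PP_F$, homogeneous of degree $|F|$ and equal to $1$ when $|F|=0$, such that
$$T_i\PP_F=\begin{cases}\PP_{F/i}&\text{if }i\in\LT(F),\\0&\text{otherwise.}\end{cases}$$
Those with $\LT(F)\subseteq[n]$ form a basis of $\Q[X]$, and those with $\LT(F)\subseteq\{n\}$ form a basis of $\Qsym_n$.
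\end{prop}

The next proposition puts this in the form we shall use. Parts (a) and (b) are essentially contained in \cite{NST}.

\begin{prop}\label{basis}
The space $\Q[X]$ has a basis $\{P_{\nu,\alpha}\}$, indexed by the Dyck vectors $\nu$ and the compositions $\alpha$ with $\ell(\alpha)\le n-|\nu|$, in which $P_{\nu,\alpha}$ is homogeneous of degree $|\nu|+|\alpha|$ and
\begin{itemize}
\item[(a)] the fixed space of $\sigma_i$ is spanned by the $P_{\nu,\alpha}$ with $i\notin\Des(\nu)$;
\item[(b)] $\J_n$ is spanned by the $P_{\nu,\alpha}$ with $\alpha\ne\emptyset$;
\item[(c)] $\F_d$ is spanned by the $P_{\nu,\alpha}$ with $|\nu|\le d$, and $P_{\nu,\alpha}\mapsto P_{\nu,\emptyset}\otimes M_\alpha$ defines an isomorphism of $\Qsym_n$-modules from $\F_d/\F_{d-1}$ to $\R_n^{(d)}\otimes\Qsym_{n-d}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $Z\cdot G$ for the forest obtained by grafting the $j$-th tree of $G$ on the $j$-th leaf of $Z$, for all $j$. Let $G\in\For_n$ have $d$ internal nodes. Remove them one at a time, and let $T_G$ be the composite of the corresponding trimming operators. This is a $\Qsym_n$-linear map from $\Q[X]$ to $\Q[x_1,\dots,x_{n-d}]$. By Proposition \ref{forest},
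\begin{equation}\label{TG}
T_G\PP_F=\begin{cases}\PP_Z&\text{if }F=Z\cdot G,\\0&\text{if $F$ is not of this form.}\end{cases}
\end{equation}

Suppose that $\LT(F)\subseteq[n]$. The internal nodes of $F$ having all their leaves in $[n]$ form a forest $G\in\For_n$, and $F=Z\cdot G$ for some $Z$. Put $d=|G|$, so that the first $n-d$ trees of $G$ cover $[n]$. An element of $\LT(Z)$ smaller than $n-d$ would contradict the definition of $G$. One larger than $n-d$ would give an element of $\LT(F)$ larger than $n$. So $\LT(Z)\subseteq\{n-d\}$. Conversely, every pair $(Z,G)$ with $G\in\For_n$ and $\LT(Z)\subseteq\{n-|G|\}$ arises in this way, and $\LT(Z\cdot G)\cap[n-1]=\LT(G)$.

Therefore $\Q[X]=\bigoplus_{G\in\For_n}V_G$, where $V_G$ is spanned by these $\PP_{Z\cdot G}$. The map $T_G$ is an isomorphism from $V_G$ to $\Qsym_{n-|G|}$. Let $P_{G,\alpha}\in V_G$ be the preimage of $M_\alpha$, so that $P_{G,\emptyset}=\PP_G$. Since $F\mapsto F/i$ is injective, the fixed space of $\sigma_i$ is the sum of the $V_G$ with $i\notin\LT(G)$.

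Put $E_d=\bigoplus_{|G|\le d}V_G$. By (\ref{TG}), the map
$$(T_G)_{|G|=d}\ :\ E_d\longrightarrow\bigoplus_{|G|=d}\Qsym_{n-d}$$
sends $P_{G,\alpha}$, for $|G|=d$, to $M_\alpha$ in the summand indexed by $G$, and its kernel is $E_{d-1}$. Descending induction from $E_{n-1}=\Q[X]$ shows that every $E_d$ is a $\Qsym_n$-module. Ascending induction then shows that $E_d$ is generated by the $\PP_G$ with $|G|\le d$. It contains all polynomials of degree at most $d$, so $E_d=\F_d$.

In particular the $\PP_G$ with $G\in\For_n$ span $\R_n$. By (\ref{TG}), the coefficient of $\PP_G$ in $f$ is the constant term of $T_Gf$, which vanishes when $f\in\J_n$. Hence $\J_n$ is spanned by the $P_{G,\alpha}$ with $\alpha\ne\emptyset$.

To conclude, reverse the order of the variables. This preserves $\J_n$ and $\F_d$, exchanges $\sigma_i$ with $\sigma_{n-i}$, and reverses compositions. We index the resulting basis by the reversed code $\nu$ of $G$ and by the reversed composition.
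\end{proof}

\section{Proof of the first theorem}

\subsection*{Existence}
Put $I_0=\TL_n$ and consider the left modules $L_d=I_d/I_{d+1}$ for $0\le d<n$. By Lemma \ref{ideals}, $L_d$ has basis $\{e_\nu:|\nu|=d\}$, and the image of $e_i$ on $L_d$ lies in the span of the $e_\nu$ with $i\in\Des(\nu)$. It is the whole span, since $e_ie_\nu=2e_\nu$ for these $\nu$.

The relations (\ref{TL}) are unchanged when words are reversed, so the transposed matrices also define an action. We let it operate on the first index of the $P$ basis:
\begin{equation}\label{action}
e_i\,P_{\mu,\alpha}=\sum_{|\nu|=|\mu|}\big([e_\mu]\,e_ie_\nu\big)\,P_{\nu,\alpha},\qquad s_i=1-e_i,
\end{equation}
where $[e_\mu]$ extracts a coefficient in the basis (\ref{jones}).

This action preserves degrees. The kernel of a transposed map is the annihilator of the image, so the fixed space of $s_i$ is spanned by the $P_{\mu,\alpha}$ with $i\notin\Des(\mu)$. Properties (i), (ii) and (\ref{decomp}) now follow from parts (a), (b) and (c) of Proposition \ref{basis}. Moreover $\R_n^{(d)}$ is dual to $L_d$. Representations of $\S_n$ over $\Q$ are semisimple and self-dual, whence
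\begin{equation}\label{partial}
\R_n^{(0)}\oplus\dots\oplus\R_n^{(d)}\simeq\TL_n/I_{d+1}.
\end{equation}
For $d=n-1$ this says that $\R_n$ is the regular representation.

\subsection*{Uniqueness}
A representation of $\S_n$ is determined by the dimensions of the fixed spaces of its Young subgroups. Under (i) and (ii), these fixed spaces, in any homogeneous component of $\Q[X]$ or of $\J_n$, do not depend on the action. So the homogeneous components of $\J_n$ and $\R_n$ are determined up to isomorphism. By Maschke's theorem, any two of the actions are conjugate under a degree-preserving automorphism that preserves $\J_n$. This proves Theorem \ref{main1}, apart from formula (\ref{frob}). \qed

\medskip
The same argument shows that (\ref{action}) is isomorphic, as a graded representation, to Hivert's action. One might hope to keep Hivert's action itself and to realize $\R_n$ as a submodule of $\Q[X]$, as one does with harmonic polynomials. This is impossible.

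\begin{prop}\label{nogo}
For even $n\ge4$, the ideal $\J_n$ has no graded complement that is stable under Hivert's action.
\end{prop}

\begin{proof}
We work in degree $3$, with the invariant scalar product for which the monomials are orthonormal. If $\J_n$ had a stable complement, its orthogonal $S$ would have one too; call it $C$. Write a cubic form as
\begin{multline*}
\sum_{i<j<k}a_{ijk}\,x_ix_jx_k+\sum_{i<j}b_{ij}(x_i^2x_j+x_ix_j^2)\\
+\sum_ic_i\,x_i^3+\sum_{i<j}\delta_{ij}(x_i^2x_j-x_ix_j^2).
\end{multline*}
We regard $a,b,c,\delta$ as functions of subsets of $[n]$, and Hivert's action is then the natural one. In degree $3$, the ideal is spanned by $p_1x_ix_j$, $p_1x_i^2$, $p_2x_i$, $p_3$ and $M_{(2,1)}$. Orthogonality to these amounts to
\begin{gather}
2b_{ij}+\sum_ka_{ijk}=0,\qquad c_i+\sum_jb_{ij}=0,\qquad\sum_ic_i=0,\label{c1}\\
\sum_{j>i}\delta_{ij}=\sum_{j<i}\delta_{ji},\qquad\sum_{i<j}\delta_{ij}=0.\label{c2}
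\end{gather}
Thus $S=S'\oplus S''$, where $\delta=0$ on $S'$ and $a=b=c=0$ on $S''$. By (\ref{c1}), $S'$ is stable. The space $S''$ lies in
$$U=\Big\{a=b=c=0,\ \sum\delta_{ij}=0\Big\}\simeq S^{(n-1,1)}\oplus S^{(n-2,2)} .$$
The projection of $C\cap(S'\oplus U)$ to $U$ is then a stable complement of $S''$ in $U$.

The first equations in (\ref{c2}) define the cycle space of the complete graph. This space has codimension $n-1$, and $\sum\delta_{ij}$ does not vanish on a triangle. So $S''$ has codimension $n-1$ in $U$. The only submodule of $U$ of that dimension consists of the $\delta_{ij}=v_i+v_j$ with $\sum v_i=0$. For such a $\delta$, conditions (\ref{c2}) read
$$(n+1-2i)\,v_i+\sum_{j>i}v_j-\sum_{j<i}v_j=0\qquad(1\le i\le n).$$
They hold when $v_{n/2}=1$, $v_{n/2+1}=-1$ and the other $v_i$ vanish. So this submodule meets $S''$, a contradiction.
\end{proof}

\section{Proof of the second theorem}

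Fix $r\ge1$. The {\sl height} of a vector $\nu$ is
$$h(\nu)=\#\{i\ :\ r\text{ divides }\nu_i\}-\sum_i\lfloor\nu_i/r\rfloor .$$
We say that $\nu\in\N^n$ is {\sl $r$-Dyck} if $\lfloor\nu_m/r\rfloor\le h(\nu_1,\dots,\nu_{m-1})$ for all $m$. The $1$-Dyck vectors are the Dyck vectors, so the case $r=1$ of the next statement is the basis of \cite{ABB}.

\begin{theo}\label{mono}
The monomials $X^\nu$, with $\nu$ an $r$-Dyck vector, form a basis of $\Q[X]/\K_n^r$.
\end{theo}

The proof uses three lemmas. In this section all compositions have parts $\ge r$. Let $\Lambda$ be the subalgebra of $\Q[X]$ spanned by the corresponding $M_\alpha$. Let $W_\nu$ be the sum of the $\Lambda X^\mu$ over all $\mu\in\N^n$ lexicographically smaller than $\nu$, regardless of degree.

\begin{lemm}\label{span}
If $\nu$ is not $r$-Dyck, then $X^\nu\in W_\nu$. If $\nu$ is $r$-Dyck, then $M_\alpha X^\nu\in W_\nu$ whenever $\ell(\alpha)>h(\nu)$.
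\end{lemm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $\nu=(\nu',j)$ and let $Y$ stand for $x_1,\dots,x_{n-1}$. If $\alpha=(\beta,a)$ has last part $a$, then
\begin{equation}\label{last}
M_\alpha(X)=M_\alpha(Y)+M_\beta(Y)\,x_n^a .
\end{equation}
By induction on the length, this gives $M_\alpha(Y)\in\sum_k\Lambda x_n^k$. Hence $W_{\nu'}\,\Q[x_n]\subseteq W_\nu$, which settles the case where $\nu'$ is not $r$-Dyck.

Suppose that $\nu'$ is $r$-Dyck of height $h$, and put $[\beta,k]=M_\beta(Y)\,Y^{\nu'}x_n^k$. We claim that, for every $q\ge0$ with $(q-1)r<j$,
\begin{equation}\label{claim}
[\beta,k]\in W_\nu\qquad\text{whenever }k\ge qr\text{ and }\ell(\beta)>h-q.
\end{equation}
For $q=0$ this follows from the statement for $\nu'$. For $q\ge1$, put $i=(q-1)r$ and $\alpha=(\beta,k-i)$. By (\ref{last}),
$$[\beta,k]=M_\alpha X^{(\nu',i)}-[\alpha,i].$$
The first term lies in $W_\nu$ because $i<j$, and the second by (\ref{claim}) for $q-1$. The claim follows.

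Now take $q=\lfloor j/r\rfloor$. If $\nu$ is not $r$-Dyck, then $q>h$ and $X^\nu=[\emptyset,j]\in W_\nu$. Otherwise $h(\nu)\ge0$. Let $\alpha=(\beta,a)$ have length greater than $h(\nu)$, and write
$$M_\alpha X^\nu=[\alpha,j]+[\beta,j+a].$$
If $r$ divides $j$, then $h(\nu)=h+1-q$, and (\ref{claim}) applies to both terms. If not, then $h(\nu)=h-q$. In that case (\ref{claim}) applies to the first term with $q$, and to the second with $q+1$, which is allowed since $qr<j$.
\end{proof}

The lexicographic order is a well-order, so the $r$-Dyck monomials span $\Q[X]/\K_n^r$. We next count them. Put $[r]_t=1+t+\dots+t^{r-1}$.

\begin{lemm}\label{count}
We have
$$\sum_{\nu\ r\text{-Dyck}}t^{|\nu|}=\sum_{\pi\in\NC_n}[r]_t^{|\pi|}\,t^{\,r(n-|\pi|)+\inn(\pi)} .$$
In particular there are $N_n(r)$ vectors in $\N^n$ that are $r$-Dyck.
\end{lemm}

\begin{proof}
Let $G_n(u)=\sum t^{|\nu|}u^{h(\nu)}$, summed over the $r$-Dyck vectors of length $n$. Put $y=t^r$ and $b=[r]_t-1$. Appending an entry to a vector of height $h$ replaces $u^h$ by $(u+b)\sum_{q=0}^hy^qu^{h-q}$. Thus $G_0=1$ and
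$$G_{n+1}(u)=(u+b)\Big(G_n(u)+y\,\frac{G_n(u)-G_n(y)}{u-y}\Big).$$
Define $z$ by $u+b=[r]_t\,z$, and put $g_n(z)=G_n(u)$. The values $u=1$ and $u=y$ correspond to $z=1$ and $z=t$, and $u-y=[r]_t(z-t)$. So $g_{n+1}$ is obtained from $g_n$ by the linear map
$$z^h\ \longmapsto\ [r]_t\,z^{h+1}+y\sum_{i=1}^ht^{h-i}z^i .$$
This is the growth rule for noncrossing partitions, where $z$ marks outer blocks, $t$ marks inner blocks, a new block has weight $[r]_t$, and an element joining an old block has weight $y$. Setting $z=1$ gives the result.
\end{proof}

For the lower bounds we deform the ideal, in the manner of \cite{GP}. Let $D(x)=(x-1)(x-2)\cdots(x-r)$, and let $\widetilde\K$ be the ideal generated by all the polynomials
$$M(f_1,\dots,f_\ell)=\sum_{i_1<\dots<i_\ell}f_1(x_{i_1})\cdots f_\ell(x_{i_\ell}),$$
where $\ell\ge1$ and each $f_k\in\Q[x]$ is divisible by $D$. We regard a point $w\in[r]^n$ as a coloring of $[n]$. Let $\m_w$ be its maximal ideal, and let $c(w)$ be the number of $\pi\in\NC_n$ whose blocks are monochromatic.

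\begin{lemm}\label{local}
We have $\dim\Q[X]/(\widetilde\K+\m_w^n)\ge c(w)$.
\end{lemm}

\begin{proof}
We use a colored version of the nested trimming operators of \cite{NST2}. Take the coordinates $y_i=x_i-w_i$. For $i<j$ with $w_i=w_j$, put
$$T_{ij}f=\frac{f(\dots,y_{i-1},y_i,0,\dots,0,y_{j+1},\dots)-f(\dots,y_{i-1},0,\dots,0,y_i,y_{j+1},\dots)}{y_i},$$
with $j-i$ zeros in each term. The variables $y_{i+1},\dots,y_j$ have disappeared, and we say that the others {\sl survive}. When $y_k=0$, the variable $x_k$ is a root of $D$. So both substitutions send $M(f_1,\dots,f_\ell)$ to the same sum formed with the surviving variables. Hence $T_{ij}$ maps $\widetilde\K$ into the corresponding ideal in these variables, and such operators can be iterated.

Let $\pi\in\NC_n$ have monochromatic blocks. We build a linear form $\theta_\pi$ in steps $m=1,\dots,n$, following the growth rule. Before step $m$, the surviving variables of index less than $m$ will be indexed by the minima of the outer blocks $B_1,\dots,B_h$ of the restriction of $\pi$ to $[m-1]$.
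\begin{itemize}
\item If $m$ starts a new block, put $\kappa_m=0$ and do nothing.
\item If $m$ joins $B_i$, let $\kappa_m$ be the number of blocks of color $w_m$ among $B_i,\dots,B_h$. Apply $\kappa_m$ operators $T$ in succession. Each acts on the last surviving variable of index $\le m$ and on the nearest earlier surviving variable of the same color. This leaves the variables attached to $B_1,\dots,B_i$.
\end{itemize}
After step $n$, set all remaining $y_k$ to zero. The resulting form $\theta_\pi$ vanishes on $\widetilde\K$. It also vanishes on $\m_w^n$, because it involves at most $n-1$ operators, each lowering the degree by one. Observe that $\kappa=(\kappa_1,\dots,\kappa_n)$ determines $\pi$.

We evaluate $\theta_\pi$ on a monomial $y^\mu$. If $\mu$ and $\kappa$ agree in their first $m-1$ entries, then by induction the first $m-1$ steps produce $\pm y_m^{\mu_m}\cdots y_n^{\mu_n}$. Indeed, each operator of a step lowers the exponent of the current variable by one and changes the sign, or gives $0$ if this exponent is already zero. It follows that $\theta_\pi(y^\kappa)=\pm1$, and that $\theta_\pi(y^\mu)=0$ when $\mu$ is lexicographically smaller than $\kappa$. So the $c(w)$ forms $\theta_\pi$ are linearly independent.
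\end{proof}

\begin{proof}[End of the proof of Theorems \ref{mono} and \ref{main2}]
For an ideal $I$ of finite codimension, the top-degree forms of its elements span an ideal ${\rm gr}\,I$ of the same codimension. For $\Omega\subseteq[r]^n$, put
$$I_\Omega=\bigcap_{w\in\Omega}(\widetilde\K+\m_w^n).$$
By Lemma \ref{local} and the Chinese remainder theorem, $I_\Omega$ has codimension at least $\sum_{w\in\Omega}c(w)$. The choice $f_k=x^{\alpha_k-r}D$ shows that $\K_n^r\subseteq{\rm gr}\,I_\Omega$. With $\Omega=[r]^n$ we get
$$\dim\Q[X]/\K_n^r\ \ge\ \sum_wc(w)=\sum_{\pi\in\NC_n}r^{|\pi|}=N_n(r).$$
Together with Lemmas \ref{span} and \ref{count}, this proves Theorem \ref{mono}, the dimension formula, and the upper bound in (\ref{bounds}).

Now let $\Omega$ be a single $\S_n$-orbit of colorings, so that $p_k$ takes a constant value $p_k(\Omega)$ on it. Choose $f\in\Q[x]$ congruent to $x^k-a^k$ modulo $(x-a)^n$ for every $a\in[r]$. Then $D$ divides $f$, and $p_k-p_k(\Omega)\equiv M(f)$ modulo $\m_w^n$ for all $w\in\Omega$. Hence $p_k\in{\rm gr}\,I_\Omega$ for all $k\ge1$. By Lemma \ref{gen} we have $\J_n^r\subseteq{\rm gr}\,I_\Omega$, and therefore
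\begin{equation}\label{orbit}
\dim\R_n^r\ \ge\ \sum_{w\in\Omega}c(w).
\end{equation}
There are $\binom{n+r-1}{r-1}$ orbits, and the right-hand sides add up to $N_n(r)$. This gives the lower bound in (\ref{bounds}).

Finally, the $k$-th term of $N_n(r)$ is $\big(\binom nk r^{k/2}\big)^2$ up to a factor polynomial in $n$. The largest of the numbers $\binom nk r^{k/2}$ is $(1+\sqrt r)^n$ up to a factor $n+1$. This proves (\ref{growth}).
\end{proof}

\section{Hilbert series}

We first complete Theorem \ref{main1}. A {\sl descent} of a standard tableau is an entry $i$ such that $i+1$ lies in a lower row.

\begin{proof}[Proof of formula (\ref{frob})]
Let $\lambda$ have at most two rows. A homomorphism from $\TL_n/I_{d+1}$ to $S^\lambda$ is given by a vector of $S^\lambda$ killed by $e_{d+1},\dots,e_{n-1}$, that is, fixed by $s_{d+1},\dots,s_{n-1}$. By Young's rule, the dimension of the space of such vectors is the Kostka number $K_{\lambda,(1^d,n-d)}$. This counts the standard tableaux of shape $\lambda$ with all descents at most $d$. By (\ref{partial}), the multiplicity of $S^\lambda$ in $\R_n^{(d)}$ is thus the number of those whose largest descent is $d$.
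\end{proof}

So the largest descent plays for $\TL_n$ the part that the major index plays for $\S_n$. The first values are as follows.

\medskip
\begin{center}
\begin{tabular}{|l|l|}
\hline
$n$ & graded Frobenius characteristic of $\R_n$\\
\hline
2 & $s_2+t\,s_{11}$\\
\hline
3 & $s_3+(t+t^2)s_{21}$\\
\hline
4 & $s_4+(t+t^2+t^3)s_{31}+(t^2+t^3)s_{22}$\\
\hline
5 & $s_5+(t+t^2+t^3+t^4)s_{41}+(t^2+2t^3+2t^4)s_{32}$\\
\hline
\end{tabular}
\end{center}
\medskip

In the same way, Theorem \ref{mono} and Lemma \ref{count} refine Theorem \ref{main2}.

\begin{theo}
The Hilbert series of $\Q[X]/\K_n^r$ is
\begin{equation}
H_n^r(t)=\sum_{\pi\in\NC_n}[r]_t^{|\pi|}\,t^{\,r(n-|\pi|)+\inn(\pi)} .
\end{equation}
\end{theo}

For $r=2$ this gives a grading of the Schr\"oder numbers $2,6,22,90,\dots$

\medskip
\begin{center}
\begin{tabular}{|l|l|}
\hline
$n$ & $H_n^2(t)$\\
\hline
1 & $1+t$\\
\hline
2 & $1+2t+2t^2+t^3$\\
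\hline
3 & $1+3t+5t^2+6t^3+5t^4+2t^5$\\
\hline
4 & $1+4t+9t^2+15t^3+20t^4+21t^5+15t^6+5t^7$\\
\hline
\end{tabular}
\end{center}
\medskip

A noncrossing partition is a sequence of outer blocks, whose gaps are filled by noncrossing partitions in which every block counts as inner. It follows that
\begin{equation}
\sum_{n\ge0}H_n^r(t)\,x^n=\frac{tE}{1-(1-t)E},\qquad\text{where}\quad E=1+\frac{t\,[r]_t\,xE}{1-t^rxE}.
\end{equation}

\begin{rema}\rm
Two points are not settled here. First, the action (\ref{action}) is defined through a basis. Its conjugacy class is canonical, but we know no closed formula for it on monomials. Second, for $2\le r\le n-2$ we determine $\dim\R_n^r$ only within the bounds (\ref{bounds}) and (\ref{orbit}), and its exact value remains open.
\end{rema}

\end{document}
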